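\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Tei}{\mathcal{T}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\LP}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}

\title[Carath\'eodory metrics of higher order]{Carath\'eodory metrics of higher order on Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Carath\'eodory metric on Teichm\"uller space is known to differ from the Teichm\"uller metric. We prove that bounded holomorphic functions nevertheless recover the Teichm\"uller metric. On the Teichm\"uller space of every hyperbolic Riemann surface, the Carath\'eodory metric of order $k$, defined by functions with a zero of order $k$, converges to it as $k\to\infty$. On $\Tei_{g,n}$ the convergence is uniform, with an explicit rate, and the limit is attained at a finite order only on Teichm\"uller disks that are holomorphic retracts. As an application, we characterize the univalent functions with a $\kappa$-quasiconformal extension by polynomial inequalities in their coefficients.
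\end{abstract}

\maketitle

\section{Introduction}

For a hyperbolic Riemann surface $S$, let $\Tei(S)$ be its Teichm\"uller space, a complex Banach manifold. If $S$ is a closed surface of genus $g$ with $n$ points removed, we write $\Tei_{g,n}$. The Bers embedding \cite{Bers} realizes $\Tei_{g,n}$ as a bounded domain in $\C^N$, where $N=3g-3+n$. Whenever we write $\Tei_{g,n}$, it is understood that $N\geq 2$.

Give the unit disk $\D$ the Poincar\'e metric $|d\zeta|/(1-|\zeta|^2)$. By theorems of Royden \cite{Royden} and Gardiner \cite{Gardiner}, the Teichm\"uller distance $d_\Tei$ is the Kobayashi distance, so it is determined by the holomorphic maps from $\D$ into $\Tei(S)$. The holomorphic maps in the opposite direction determine the \emph{Carath\'eodory distance}
$$d_{\mathcal C}(X,Y)=\sup\{d_\D(F(X),F(Y)) : F\colon\Tei(S)\to\D \text{ holomorphic}\}.$$
The Schwarz lemma gives $d_{\mathcal C}\leq d_\Tei$. Earle \cite{Earle} proved that $d_{\mathcal C}$ is complete and asked whether the two distances are equal.

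Two distinct points of $\Tei_{g,n}$ lie on a Teichm\"uller disk $\tau\colon\D\to\Tei_{g,n}$. Their two distances agree exactly when $\tau$ is a \emph{holomorphic retract}, meaning that $F\circ\tau=\id$ for some holomorphic $F\colon\Tei_{g,n}\to\D$; see \cite[Lemma 1.3]{GM}. Kra \cite{Kra} constructed such an $F$ when the quadratic differential of $\tau$ has no zero of odd order away from the punctures; see also McMullen \cite{McMullen}.

Markovic \cite{Markovic} answered Earle's question in the negative. Gekhtman and Markovic \cite{GM} showed that almost every Teichm\"uller disk fails to be a retract. They conjectured the converse of Kra's theorem and proved it for $\Tei_{0,5}\cong\Tei_{1,2}$. Lin and Su \cite{LinSu} proved it for $\Tei_{0,6}\cong\Tei_{2,0}$. Apisa, Aygun, Novikov and Zimmer \cite{AANZ} proved it in genus zero, and in genus one apart from disks arising from the ornithorynque. Lin and Markovic \cite{LinMarkovic} showed that $d_{\mathcal C}\neq d_\Tei$ on all Teichm\"uller spaces of dimension at least two, with seven possible exceptions.

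\medskip

The question behind this work is whether the Schwarz lemma is sharp on Teichm\"uller space, so that the Teichm\"uller distance can be measured with bounded holomorphic functions. The results above concern the Schwarz lemma for a zero of order one. We show that the answer is positive, on every Teichm\"uller space, once zeros of higher order are allowed. The relevant invariants are standard in several complex variables \cite{JP}.

\begin{Definition}[Carath\'eodory metrics of order $k$]
For $X\in\Tei(S)$ and $k\geq1$, let $\F_k(X)$ be the family of holomorphic maps $F\colon\Tei(S)\to\D$ that vanish to order at least $k$ at $X$. For a point $Y$ and a tangent vector $\xi$ at $X$, set
$$m_k(X,Y)=\sup_{F\in\F_k(X)}|F(Y)|^{1/k},\qquad
\gamma_k(X;\xi)=\sup_{F\in\F_k(X)}\Big|\frac{F^{(k)}(X)(\xi,\dots,\xi)}{k!}\Big|^{1/k}.$$
\end{Definition}

Taking powers of functions, and applying the Schwarz lemma, one finds
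\begin{equation}\label{eq:chain}
\tanh d_{\mathcal C}=m_1\leq m_k\leq\tanh d_\Tei .
\end{equation}
Our main result is that the gap closes in the limit.

\begin{Theorem}\label{thm:main}
Let $S$ be any hyperbolic Riemann surface. For all $X,Y\in\Tei(S)$,
$$\lim_{k\to\infty}m_k(X,Y)=\tanh d_\Tei(X,Y).$$
\end{Theorem}

In finite dimensions the convergence is uniform over the whole space, including its thin part. We write $\|\xi\|_\Tei$ for the Teichm\"uller norm.

\begin{Theorem}\label{thm:rate}
There is a constant $C$, depending only on $N$, such that
$$\exp\Big(-C\sqrt{\frac{\log k}{k}}\Big)\leq\frac{m_k(X,Y)}{\tanh d_\Tei(X,Y)}\leq1$$
for all $k\geq2$ and all distinct $X,Y\in\Tei_{g,n}$. The same bounds hold for $\gamma_k(X;\xi)/\|\xi\|_\Tei$, for every nonzero tangent vector $\xi$.
\end{Theorem}

Passing to the limit is necessary, because no finite order gives equality on a new disk.

\begin{Theorem}\label{thm:gap}
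Let $X\neq Y$ lie on a Teichm\"uller disk $\tau$ in $\Tei_{g,n}$. If $\tau$ is a holomorphic retract, then $m_k(X,Y)=\tanh d_\Tei(X,Y)$ for all $k$. Otherwise there is $c=c(X,Y)>0$ such that
$$m_k(X,Y)\leq\Big(1-\frac ck\Big)\tanh d_\Tei(X,Y)\qquad\text{for all }k\geq1.$$
\end{Theorem}

In particular, the classifications in \cite{GM,LinSu,AANZ} hold unchanged at every finite order.

The case of the universal Teichm\"uller space has a classical meaning. Let $\Sigma$ be the class of univalent functions $f(z)=z+\sum_{j\geq1}b_jz^{-j}$ on $\{|z|>1\}$. Call a map \emph{$\kappa$-quasiconformal} if its Beltrami coefficient has norm at most $\kappa<1$. The Grunsky inequalities with constant $\kappa$ are necessary for a $\kappa$-quasiconformal extension of $f$. They imply the existence of some quasiconformal extension \cite[\S9.4]{Pommerenke}, but not of one with the same $\kappa$ \cite{Kuhnau}. We obtain a system of inequalities that is both necessary and sufficient.

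\begin{Corollary}\label{cor:coeff}
Let $0\leq\kappa<1$. A function $f\in\Sigma$ has a $\kappa$-quasiconformal extension to the sphere if and only if
\begin{equation}\label{eq:coeff}
|P(f)|\leq\kappa^k\max_\Sigma|P|
\end{equation}
for every $k\geq1$ and every polynomial $P$ in finitely many of the $b_j$ that has no monomial of degree less than $k$.
\end{Corollary}

Necessity is Lehto's majorant principle \cite[Chapter II]{Lehto}. The corollary is its converse.

We now outline the proofs. Identify $\Tei_{g,n}$ with its image $B$ under the Bers embedding centered at $X$. This is a domain in a normed space $(Q,\|\cdot\|)$, and it lies in the compact set $\Sch\subset Q$ of Schwarzian derivatives of univalent maps; see Section \ref{sec:bers}. Krushkal \cite{Krushkal92} showed that
$$G=\log\tanh d_\Tei(X,\cdot)$$
is plurisubharmonic. From $G$, the $L^2$ theory of $\bar\partial$ produces holomorphic functions of the right size, but it gives no bound for them near $\partial B$. The main step is to continue $G$, up to a small error, across the Bers boundary.

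\begin{Theorem}\label{thm:green}
Let $R\geq400$ and $\varepsilon=45R^{-1}\log(3R)$. There are a pseudoconvex open set $U\subset\{\|\phi\|<2\}$ containing the $\frac12e^{-2R}$-neighborhood of $\Sch$, and a plurisubharmonic function $v<0$ on $U$, such that $v\geq G-\varepsilon$ on $B$, with equality near the origin.
\end{Theorem}

The constants here depend neither on $X$ nor on $(g,n)$. A square integrable holomorphic function on $U$ is bounded on $B$, and this leads to Theorem \ref{thm:rate}. Section \ref{sec:proofs} carries this out and proves Theorems \ref{thm:main} and \ref{thm:gap} and Corollary \ref{cor:coeff}. In Section \ref{sec:ode} we prove Theorem \ref{thm:green} by studying the Schwarzian equation along hyperbolic geodesics. The key fact is that, at every point of $\partial B$ and for every large $R$, some solution grows at most linearly over a segment of length about $R$.

\begin{Remark}
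The closest earlier result is due to Nivoche \cite{Nivoche}. She proved that $\log m_k$ tends to the pluricomplex Green function on a strictly hyperconvex domain. The plan of approximating on a slightly larger domain comes from her work, and the use of $L^2$ extension follows Demailly \cite{Demailly92}. We do not know whether $B$ is strictly hyperconvex, and Theorem \ref{thm:green} takes the place of that hypothesis. Inequalities for univalent functions were used to study the complex geometry of $B$ by Zhuravlev \cite{Zhuravlev}, Shiga \cite{Shiga84} and Krushkal \cite{Krushkal91}.
\end{Remark}

\begin{Remark}
On a disk that is not a retract, our results place the relative error of $m_k$ between $c/k$ and $C\sqrt{\log k/k}$. We do not determine its exact order, nor the value of $d_{\mathcal C}$ on such a disk.
\end{Remark}

\section{Teichm\"uller disks and the Bers embedding}

This section collects the known results that we use. General references for Teichm\"uller theory are \cite{Hubbard,Lehto}.

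\subsection{Teichm\"uller disks}

Let $q$ be a holomorphic quadratic differential of unit area on $X\in\Tei_{g,n}$. The Beltrami differentials $\zeta\bar q/|q|$, $\zeta\in\D$, define the Teichm\"uller disk $\tau=\tau^q$. It satisfies
$$\tau(0)=X,\qquad\tanh d_\Tei(X,\tau(\zeta))=|\zeta|,\qquad\|\tau'(0)\|_\Tei=1.$$
Every point of $\Tei_{g,n}$, and every unit tangent vector at $X$, arises in this way.

For $F\in\F_k(X)$, the function
$$h_F(\zeta)=\zeta^{-k}F(\tau(\zeta))$$
is holomorphic on $\D$, and $|h_F|\leq1$ by the maximum principle. By definition,
\begin{equation}\label{eq:h}
\sup_{F\in\F_k(X)}|h_F(\zeta)|^{1/k}=
\begin{cases}
m_k(X,\tau(\zeta))/|\zeta|,&\zeta\neq0,\\
\gamma_k(X;\tau'(0)),&\zeta=0.
\end{cases}
\end{equation}
This gives the upper bounds in Theorem \ref{thm:rate}. The same argument, applied to the disks $\zeta\mapsto[\zeta\mu/\|\mu\|_\infty]$, gives the last inequality of \eqref{eq:chain} on any Teichm\"uller space.

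\subsection{The Bers embedding}\label{sec:bers}

Let $\HP$ and $\LP$ be the upper and lower half-planes, and write $X=\HP/\Gamma$. Let $Q$ be the space of $\Gamma$-invariant holomorphic quadratic differentials $\phi(z)\,dz^2$ on $\LP$ with
$$\|\phi\|=\sup_{z\in\LP}|\operatorname{Im}z|^2|\phi(z)|<\infty.$$
It has dimension $N$. For $\phi\in Q$, let $f_\phi$ be a meromorphic function on $\LP$ with Schwarzian derivative $\phi$. Let $\Sch$ be the compact set of those $\phi$ for which $f_\phi$ is univalent. The Bers embedding maps $\Tei_{g,n}$ biholomorphically onto a domain $B\subset\Sch$ and sends $X$ to $0$.

\begin{Theorem}\label{thm:known}
With this notation, the following hold.
\begin{enumerate}
\item $\{\|\phi\|<\frac12\}\subset B\subset\Sch\subset\{\|\phi\|\leq\frac32\}$.
\item $B$ is a connected component of the interior of $\Sch$.
\item The function $G=\log\tanh d_\Tei(X,\cdot)$ is plurisubharmonic on $B$.
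\end{enumerate}
\end{Theorem}

Part (1) combines the theorems of Ahlfors--Weill and Kraus--Nehari \cite{Lehto}. Part (2) is due to Zhuravlev \cite{Zhuravlev}; see also Shiga \cite{Shiga85}. Part (3) is due to Krushkal \cite{Krushkal92}, and Miyachi \cite[Theorem 1]{Miyachi} gave another proof.

Part (1), Royden's theorem and the Schwarz lemma give
\begin{equation}\label{eq:G}
\tfrac23\|\phi\|\leq e^{G(\phi)}\leq2\|\phi\|\qquad(\phi\in B).
\end{equation}

\subsection{Extension of square integrable functions}

We need the Ohsawa--Takegoshi theorem \cite{OT} in the following form, which is the case of trivial bundles in \cite[\S4]{Demailly00}.

\begin{Theorem}\label{thm:OT}
Let $\Omega\subset\C^d$ be a bounded pseudoconvex open set and $L$ a complex affine subspace of codimension $r\geq1$. Suppose that the Euclidean distance $\rho$ to $L$ satisfies $\rho\leq e^{-1}$ on $\Omega$. Let $\psi$ be plurisubharmonic on $\Omega$. Every holomorphic function $f$ on $\Omega\cap L$ for which the right side below is finite has a holomorphic extension $F$ to $\Omega$ with
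$$\int_\Omega\frac{|F|^2e^{-\psi}}{\rho^{2r}\log^2\rho}\leq C_r\int_{\Omega\cap L}|f|^2e^{-\psi}.$$
The constant $C_r$ depends only on $r$. If $L$ is a point, the last integral means evaluation at that point.
\end{Theorem}

\subsection{Orbits avoid closed invariant sets}

The group $\operatorname{SL}_2(\R)$ acts on each stratum $\mathcal Q$ of the moduli space of unit area quadratic differentials. Write $a_t$ for the Teichm\"uller geodesic flow and $r_\theta$ for the rotations. The next statement follows from Eskin, Mirzakhani and Mohammadi \cite{EMM}, whose results pass to quadratic differentials through the holonomy double cover.

\begin{Theorem}\label{thm:EMM}
Let $\mathcal R\subset\mathcal Q$ be closed and $\operatorname{SL}_2(\R)$-invariant, and let $q\in\mathcal Q\setminus\mathcal R$. There is a compact set $K\subset\mathcal Q\setminus\mathcal R$ such that, for every sufficiently large $t$, we have $a_tr_\theta q\in K$ for at least half of the angles $\theta$.
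\end{Theorem}

Indeed, $\mathcal R$ is a finite union of affine invariant submanifolds \cite[Theorem 2.2]{EMM}. Add the functions that \cite[Proposition 2.13]{EMM} attaches to these submanifolds and to the empty one. The sum is a positive function whose sublevel sets are relatively compact in $\mathcal Q\setminus\mathcal R$, and whose averages over the circles $\{a_tr_\theta q\}$ are bounded for large $t$. Markov's inequality then gives $K$.

\section{Bounded functions with a zero of high order}\label{sec:proofs}

In this section we assume Theorem \ref{thm:green}. Its proof, in Section \ref{sec:ode}, does not use anything proved here.

\subsection{Finite dimensional Teichm\"uller spaces}

We write $C_N$ for positive constants that depend only on $N$.

\begin{Proposition}\label{prop:half}
Let $X\neq Y$ be points of $\Tei_{g,n}$, let $t=\tanh d_\Tei(X,Y)$, and let $k\geq2$. There is $F\in\F_k(X)$ with
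$$|F(Y)|\geq e^{-E}\,t^{k+1/2},\qquad E=C_N\sqrt{k\log k}.$$
\end{Proposition}

\begin{proof}
Use the Bers embedding centered at $X$, and let $\phi_0\in B$ correspond to $Y$. By John's ellipsoid theorem, $Q$ has a Hermitian norm $|\cdot|$ with
$$|\phi|\leq\tfrac1{12}\|\phi\|\leq N|\phi|.$$
Distances and volumes in the integrals below refer to this norm. Take $U$, $v$ and $\varepsilon$ from Theorem \ref{thm:green}, with $R=400+\sqrt{k\log k}$. Then $U\subset\{|\phi|<\frac16\}$, so the diameter of $U$ is less than $e^{-1}$. The function
$$\psi(\phi)=2k\,v(\phi)+\log|\phi|$$
is negative and plurisubharmonic on $U$, and it is finite at $\phi_0$.

Let $L$ be the complex line through $0$ and $\phi_0$, and let $\rho$ be the distance to $L$. We apply Theorem \ref{thm:OT} twice, noting that $x^{2r}\log^2x\leq1$ for $0<x<1$ and $r\geq1$. Extension from the point $\phi_0$ to $U\cap L$ gives a holomorphic function $f$ with
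$$f(\phi_0)=e^{\psi(\phi_0)/2},\qquad\int_{U\cap L}|f|^2e^{-\psi}\leq C_1.$$
Extension from $U\cap L$ to $U$ then gives a holomorphic function $F_0$ with
\begin{equation}\label{eq:L2}
F_0(\phi_0)=e^{\psi(\phi_0)/2},\qquad\int_U\frac{|F_0|^2e^{-\psi}}{\rho^{2N-2}\log^2\rho}\leq C_N.
\end{equation}

We first check that $F_0$ vanishes to order at least $k$ at the origin. Let $m$ be its order there. Choose an open cone on which $\rho(\phi)\geq c|\phi|$ and on which the leading homogeneous part of $F_0$ has modulus at least $c|\phi|^m$, for some $c>0$. Near the origin $v=G-\varepsilon$, so \eqref{eq:G} shows that $e^{-\psi}$ is at least a positive multiple of $|\phi|^{-2k-1}$. In polar coordinates on the cone, \eqref{eq:L2} therefore implies that
$$\int_0\frac{x^{2m}\,x^{-2k-1}}{x^{2N-2}\log^2x}\,x^{2N-1}\,dx=\int_0\frac{x^{2(m-k)}}{\log^2x}\,dx$$
converges at $0$. Hence $m\geq k$.

Next we bound $F_0$. Since $\psi<0$, \eqref{eq:L2} gives $\int_U|F_0|^2\leq C_N$. The Euclidean ball of radius $e^{-2R}/(24N)$ about any point of $\Sch$ lies in $U$. By the mean value inequality,
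$$|F_0|\leq C_Ne^{2NR}\quad\text{on }\Sch.$$

Finally, $v(\phi_0)\geq\log t-\varepsilon$, and $|\phi_0|\geq t/(24N)$ by \eqref{eq:G}. Thus
$$|F_0(\phi_0)|\geq(24N)^{-1/2}e^{-k\varepsilon}\,t^{k+1/2}.$$
Both $R$ and $k\varepsilon$ are at most an absolute constant times $\sqrt{k\log k}$. So $F=F_0/\sup_B|F_0|$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\tau$ be a Teichm\"uller disk with $\tau(0)=X$, and let $\zeta\in\D$. By \eqref{eq:h}, it suffices to find $F\in\F_k(X)$ with
\begin{equation}\label{eq:goal}
|h_F(\zeta)|\geq\tfrac1{16}e^{-2E},
\end{equation}
where $E$ is as in Proposition \ref{prop:half}. Put $r=e^{-2E}/64$.

If $|\zeta|\geq r$, apply the proposition to $Y=\tau(\zeta)$. It gives $|h_F(\zeta)|\geq e^{-E}r^{1/2}=8r$.

If $|\zeta|<r$, apply it to $Y=\tau(r)$, so that $|h_F(r)|\geq8r$. By the Schwarz--Pick lemma, $|h_F'|\leq2$ on the closed disk of radius $r$. Hence $|h_F(\zeta)|\geq8r-4r=4r$.

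In both cases \eqref{eq:goal} holds.
\end{proof}

\begin{Remark}
The functions in Theorem \ref{thm:rate} may be taken to be polynomials on $Q$. The set $\Sch$ is cut out by the Grunsky inequalities, whose terms are polynomials in $\phi$, so it is polynomially convex. By the Oka--Weil theorem, $F_0$ is a uniform limit of polynomials on $\Sch$. Their terms of degree less than $k$ tend to zero and can be discarded.
\end{Remark}

\subsection{Arbitrary Teichm\"uller spaces}

We pass to infinite dimensions by Gardiner's method of approximation \cite{Gardiner}, and include the proof of the form we need.

Let $\Gamma$ be a torsion-free Fuchsian group of infinite covolume. Extend each $\Gamma$-invariant Beltrami coefficient $\mu$ on $\HP$ by zero to $\LP$, and let $w^\mu$ be the solution of the Beltrami equation that fixes $0,1,\infty$. Recall that $\mu$ and $\nu$ define the same point of $\Tei(\HP/\Gamma)$ if and only if $w^\mu=w^\nu$ on $\LP$. Also, $\tanh d_\Tei([0],[\mu])$ is the least value of $\|\nu\|_\infty$ in the class $[\mu]$.

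\begin{Lemma}\label{lem:approx}
There are finite dimensional Teichm\"uller spaces $\Tei_j$ and holomorphic maps $\pi_j\colon\Tei(\HP/\Gamma)\to\Tei_j$ such that, for every $[\mu]$,
$$d_\Tei(\pi_j[0],\pi_j[\mu])\longrightarrow d_\Tei([0],[\mu]).$$
\end{Lemma}

\begin{proof}
Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_j$. Each has infinite covolume. Hence its domain of discontinuity $\Omega_j$ in the sphere is connected, and $\Omega_j/\Gamma_j$ is of finite analytic type. Choose a dense sequence $e_1,e_2,\dots$ of distinct points of $\LP$, and set
$$E_j=\Gamma_j\cdot\{e_1,\dots,e_j\},\qquad S_j=(\Omega_j\setminus E_j)/\Gamma_j,\qquad\Tei_j=\Tei(S_j).$$
After discarding finitely many $j$, we have $2\leq\dim\Tei_j<\infty$.

Each $\mu$ descends to $S_j$ and so defines a point of $\Tei_j$. Suppose that $[\mu]=[\nu]$. Then $(w^\nu)^{-1}\circ w^\mu$ commutes with $\Gamma$ and is the identity outside $\HP$. Moving points along geodesics of $\HP$ gives an equivariant homotopy from this map to the identity, which descends to $S_j$. We thus obtain a map $\pi_j$ on $\Tei(\HP/\Gamma)$. It is holomorphic, because $\mu\mapsto[\mu]$ has local holomorphic sections. Moreover,
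$$\kappa_j:=\tanh d_\Tei(\pi_j[0],\pi_j[\mu])\leq\tanh d_\Tei([0],[\mu]).$$

For the reverse inequality, lift the Teichm\"uller map from $\pi_j[0]$ to $\pi_j[\mu]$. The lift has the form $f_j=w^\mu\circ h_j$, where $h_j$ is a quasiconformal self-map of $\Omega_j\setminus E_j$ that commutes with $\Gamma_j$ and is equivariantly homotopic to the identity. Since $S_j$ is of finite type, $h_j$ has a lift to the universal cover with identity boundary values. So $h_j$ moves points a bounded hyperbolic distance, and it extends by the identity to a homeomorphism of the sphere. Isolated points and the circle $\R\cup\{\infty\}$ are removable. Therefore $f_j$ is a $\kappa_j$-quasiconformal map of the sphere that agrees with $w^\mu$ on $E_j$.

A subsequence of the $f_j$ converges to a $(\liminf\kappa_j)$-quasiconformal map $f$. This map equals $w^\mu$ on $\LP$ and conjugates $\Gamma$ in the same way as $w^\mu$. Its Beltrami coefficient thus belongs to $[\mu]$, and $\tanh d_\Tei([0],[\mu])\leq\liminf\kappa_j$.
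\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\dim\Tei(S)\leq1$, the space is a point or a disk, and there is nothing to prove. Theorem \ref{thm:rate} covers all other finite dimensions.

In the remaining case, change the base point so that $X=[0]$, and use Lemma \ref{lem:approx}. If $F\in\F_k(\pi_jX)$, then $F\circ\pi_j\in\F_k(X)$. By Theorem \ref{thm:rate},
$$\liminf_{k\to\infty}m_k(X,Y)\geq\lim_{k\to\infty}m_k(\pi_jX,\pi_jY)=\tanh d_\Tei(\pi_jX,\pi_jY).$$
Now let $j\to\infty$ and compare with \eqref{eq:chain}.
\end{proof}

\subsection{Coefficient inequalities}

\begin{proof}[Proof of Corollary \ref{cor:coeff}]
Suppose that $f$ has an extension with Beltrami coefficient $\mu$, where $0<\|\mu\|_\infty\leq\kappa$. The coefficients $\zeta\mu/\kappa$, $\zeta\in\D$, determine a holomorphic family in $\Sigma$. Along this family each $b_j$ vanishes at $\zeta=0$, so $P$ vanishes there to order at least $k$. The Schwarz lemma at $\zeta=\kappa$ gives \eqref{eq:coeff}. The case $\mu=0$ is trivial.

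For the converse, apply Lemma \ref{lem:approx} to the trivial group, with $\LP$ replaced by the exterior of the unit disk and with all $e_i$ finite. The universal Teichm\"uller space is then the set of quasiconformally extendable functions in $\Sigma$. The point $\pi_j(f)\in\Tei_{0,j}$ is the sphere punctured at $f(e_1),\dots,f(e_j)$, marked by an extension of $f$. For every $f\in\Sigma$, the functions
$$f_t(z)=tf(z/t)=z+\sum_{i\geq1}b_it^{i+1}z^{-i},\qquad|t|<1,$$
form a holomorphic disk in the universal Teichm\"uller space, with $f_0=\id$.

Fix $j$, $k$ and $F\in\F_k(\pi_j(\id))$, and expand
$$F(\pi_j(f_t))=\sum_{p\geq0}P_p(f)\,t^p.$$
For small $t$, the left side is a fixed holomorphic function of the $j$ displacements $f_t(e_i)-e_i$, and this function vanishes to order at least $k$ at the origin. Hence each $P_p$ is a polynomial in finitely many $b_i$ with no monomial of degree less than $k$. For fixed $t$, the same is true of the Fej\'er mean
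$$P=\sum_{p=0}^{M}\Big(1-\frac p{M+1}\Big)t^pP_p .$$
Its value at any $f\in\Sigma$ is an average of the numbers $F(\pi_j(f_{te^{i\theta}}))$. So $\max_\Sigma|P|\leq1$.

Now let $f$ satisfy \eqref{eq:coeff}. Then $|P(f)|\leq\kappa^k$, and letting $M\to\infty$ gives $|F(\pi_j(f_t))|\leq\kappa^k$. Thus $m_k(\pi_j(\id),\pi_j(f_t))\leq\kappa$ for all $j$ and $k$. By Theorem \ref{thm:rate} and Lemma \ref{lem:approx}, $f_t$ has a $\kappa$-quasiconformal extension. As $t\to1$, a subsequence of these extensions converges to a $\kappa$-quasiconformal extension of $f$.
\end{proof}

\subsection{Finite orders}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Parametrize the disk as $\tau=\tau^q$ with $\tau(0)=X$. If $F\circ\tau=\id$, then $F^k\in\F_k(X)$ gives equality in \eqref{eq:chain}. Assume from now on that $\tau$ is not a retract.

For a differential $p$ in the stratum $\mathcal Q$ of $q$, set
$$\chi(p)=\gamma_1\big(\tau^p(0);(\tau^p)'(0)\big)\leq1.$$
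By Montel's theorem, the supremum defining $\chi$ is attained and $\chi$ is upper semicontinuous. By the Schwarz lemma, $\chi(p)=1$ exactly when $\tau^p$ is a retract. So $\mathcal R=\{\chi=1\}$ is closed and $\operatorname{SL}_2(\R)$-invariant, as observed in \cite{GM}.

Let $K$ be given by Theorem \ref{thm:EMM}. Then $\chi\leq1-\delta$ on $K$ for some $\delta\in(0,1)$. The differentials $a_tr_\theta q$ describe the tangent lines of $\tau$ along the circle $|\zeta|=\tanh t$. Hence there is $r_0<1$ with the following property. For every $r\in[r_0,1)$ and every holomorphic $F\colon\Tei_{g,n}\to\D$, the function $f=F\circ\tau$ satisfies
\begin{equation}\label{eq:contract}
\frac{(1-r^2)|f'(\zeta)|}{1-|f(\zeta)|^2}\leq1-\delta
\end{equation}
on at least half of the circle $|\zeta|=r$.

Fix $s>0$ with $s\leq1-r_0^2$ and $4s<\delta$. We claim that
\begin{equation}\label{eq:claim}
|h_F(0)|^2\leq1-s^2/4\qquad\text{for all }k\geq1\text{ and all }F\in\F_k(X).
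\end{equation}
Suppose that this fails for some $k$ and $F$. Write $h=h_F$, so that $f=\zeta^kh$. Define $r$ by $r^{2k}=1-s$; then $r\geq r_0$. The mean of $1-|h|^2$ on the circle $|\zeta|=r$ is at most $1-|h(0)|^2<s^2/4$. So $1-|h|^2\leq s^2$ on at least three quarters of this circle. Choose a point where this inequality and \eqref{eq:contract} both hold. At that point,
$$1-|f|^2\leq1-(1-s)(1-s^2)\leq s(1+s).$$
We also have $k(1-r^2)\geq1-r^{2k}=s$ and $r^{k-1}\geq1-s$. The Schwarz--Pick lemma gives $(1-r^2)|h'|\leq1-|h|^2\leq s^2$. Therefore
$$(1-r^2)|f'|\geq k(1-r^2)r^{k-1}|h|-(1-r^2)|h'|\geq s(1-s)(1-s^2)-s^2 .$$
The left side of \eqref{eq:contract} is thus at least $(1-2s-s^2)/(1+s)\geq1-4s>1-\delta$. This contradiction proves \eqref{eq:claim}.

Let $Y=\tau(\zeta)$. By \eqref{eq:claim} and the Schwarz--Pick lemma, $|h_F(\zeta)|\leq1-c$ for some $c>0$ independent of $k$ and $F$. Since $(1-c)^{1/k}\leq1-c/k$, the theorem follows from \eqref{eq:h}.
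\end{proof}

\section{The Schwarzian equation along geodesics}\label{sec:ode}

It remains to prove Theorem \ref{thm:green}. In this section, lengths in $\LP$ are measured in the metric $|dz|/|\operatorname{Im}z|$, of curvature $-1$.

\subsection{Entire functions attached to segments}

Let $c\colon\R\to\LP$ be a unit speed geodesic. It is a M\"obius image of $s\mapsto e^s$, so its Schwarzian derivative is $-\frac12$. For $\phi\in Q$, the map $f_\phi\circ c$ therefore has Schwarzian derivative $\phi(c)(c')^2-\frac12$. It is the ratio of two independent solutions of
\begin{equation}\label{eq:ode}
u''=Vu,\qquad V=\tfrac14-\tfrac12\,\phi(c)(c')^2 .
\end{equation}
Note that $|V|\leq\frac14+\frac12\|\phi\|$.

Let $y(s,\cdot)$ be the solution of \eqref{eq:ode} with value $0$ and derivative $1$ at $s$. Constancy of the Wronskian gives $y(t,s)=-y(s,t)$. If $\sigma=c([s,t])$ is a segment of length $\ell=t-s>0$, we write
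$$y_\sigma(\phi)=y(s,t).$$
Picard iteration shows that $y_\sigma$ is an entire function on $Q$ and that
\begin{equation}\label{eq:growth}
|y_\sigma(\phi)|\leq\frac{\sinh\omega\ell}{\omega}\leq\ell e^{\omega\ell},\qquad\omega^2=\tfrac14+\tfrac12\|\phi\|.
\end{equation}
At the origin, $y_\sigma(0)=2\sinh(\ell/2)$.

\begin{Lemma}\label{lem:y}
The functions $y_\sigma$ have the following properties.
\begin{enumerate}
\item $\phi\in\Sch$ if and only if $y_\sigma(\phi)\neq0$ for every segment $\sigma$.
\item If $\phi\in\Sch$, then $|y_\sigma(\phi)|\geq2\tanh(\ell/2)$.
\item If $\phi\in\Sch$ and $\|\tilde\phi-\phi\|\leq2$, then
$$|y_\sigma(\tilde\phi)-y_\sigma(\phi)|\leq\ell e^{\sqrt2\,\ell}\|\tilde\phi-\phi\|\leq e^{2\ell}\|\tilde\phi-\phi\|.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $z_1,z_2$ be the endpoints of $\sigma$, and normalize $f=f_\phi$ to be finite at both. The solutions of \eqref{eq:ode} are spanned by $(\Phi')^{-1/2}$ and $\Phi\,(\Phi')^{-1/2}$, where $\Phi=f\circ c$. It follows that
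\begin{equation}\label{eq:cross}
\frac{y_\sigma(\phi)^2}{y_\sigma(0)^2}=\frac{(f(z_1)-f(z_2))^2}{f'(z_1)f'(z_2)(z_1-z_2)^2}.
\end{equation}
This proves (1).

The right side of \eqref{eq:cross} is invariant under M\"obius changes of the source and of the target. For (2), we may therefore assume that $f\in\Sigma$, $z_1=\infty$ and $z_2=x=\coth(\ell/2)$. The right side then equals $1/f'(x)$. By the area theorem and the Cauchy--Schwarz inequality,
$$|f'(x)|\leq1+\Big(\sum_{j\geq1}jx^{-2j-2}\Big)^{1/2}=\frac1{1-x^{-2}}=\cosh^2(\ell/2).$$
This proves (2).

For (3), the closed ball of radius $2$ about $\phi$ lies in $\{\|\cdot\|\leq\frac72\}$, where $\omega\leq\sqrt2$. Apply the Schwarz lemma to $y_\sigma-y_\sigma(\phi)$ on this ball, using \eqref{eq:growth}.
\end{proof}

\subsection{From one scale to all scales}

The next lemma says that growth at a single scale prevents a solution from vanishing twice. It is an analogue, for the equation \eqref{eq:ode}, of the local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP} and of the avalanche principle \cite{GS}.

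\begin{Lemma}\label{lem:local}
Let $V\colon\R\to\C$ be bounded and continuous, define $y(s,t)$ from $u''=Vu$ as above, and let $R>0$. Suppose that
$$y(s,t)\neq0\ \text{ for }0<t-s\leq R,\qquad|y(s,t)|>2R\ \text{ for }R/2\leq t-s\leq R.$$
Then $y(s,t)\neq0$ for all $s<t$.
\end{Lemma}

\begin{proof}
Put $\Lambda=2R$ and fix $x_0\in\R$. Given $x_j$, write $y_j=y(x_j,\cdot)$, and let $x_{j+1}$ be the \emph{last} point of $[x_j,x_j+R]$ at which $|y_j|\leq\Lambda$. The hypothesis gives $x_j<x_{j+1}<x_j+R/2$. In particular $x_{j+2}<x_j+R$, and so
$$|y_j(x_{j+1})|=\Lambda,\qquad|y_j|\geq\Lambda\ \text{ on }[x_{j+1},x_{j+2}].$$
Since $V$ is bounded, the steps $x_{j+1}-x_j$ are bounded below, and $x_j\to\infty$.

For any solution $p$, constancy of the Wronskian gives $(p/y_j)'=-p(x_j)/y_j^2$. The interval $[x_{j+1},x_{j+2}]$ has length less than $R/2=\Lambda/4$. For $t$ in this interval, we obtain
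\begin{equation}\label{eq:wronskian}
\Big|\frac{p(t)}{y_j(t)}-\frac{p(x_{j+1})}{y_j(x_{j+1})}\Big|\leq\frac{|p(x_j)|}{4\Lambda}.
\end{equation}

First take $p=y_{j+1}$ and $t=x_{j+2}$. Here $p(x_{j+1})=0$ and $|p(x_j)|=|p(x_{j+2})|=\Lambda$. Thus \eqref{eq:wronskian} yields
\begin{equation}\label{eq:four}
|y_j(x_{j+2})|\geq4\Lambda.
\end{equation}

Next take $p=y_0$. We show by induction that $|p(x_{j+1})|>|p(x_j)|$. This holds for $j=0$. If it holds for $j$, then \eqref{eq:wronskian} gives
$$|p(t)|\geq\frac{|y_j(t)|}{\Lambda}\cdot\frac34\,|p(x_{j+1})|>0\qquad(x_{j+1}\leq t\leq x_{j+2}).$$
By \eqref{eq:four}, $|p(x_{j+2})|\geq3|p(x_{j+1})|$, which completes the induction. The last display also shows that $y_0$ has no zero in $[x_1,\infty)$. By hypothesis it has none in $(x_0,x_1]$.
\end{proof}

\subsection{A barrier for the Bers boundary}

Fix $R\geq4$ and define
$$\Theta(\phi)=\inf\{|y_\sigma(\phi)| : \sigma\text{ has length between }R/2\text{ and }R\}.$$
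By \eqref{eq:growth}, the entire functions in this infimum are locally uniformly bounded, and hence locally equicontinuous. So $\Theta$ is continuous on $Q$. On $\{\Theta>0\}$, the function $-\log\Theta$ is a continuous supremum of pluriharmonic functions, and it is therefore plurisubharmonic.

\begin{Proposition}\label{prop:barrier}
The function $\Theta$ satisfies the following estimates.
\begin{enumerate}
\item $\Theta>1$ on the $\frac12e^{-2R}$-neighborhood of $\Sch$.
\item $\log\Theta\geq R/15$ on $\{\|\phi\|\leq\frac14\}$.
\item $\Theta\leq2R$ on $\partial B$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The segments in the definition of $\Theta$ have length $\ell\geq2$, so $2\tanh(\ell/2)>\frac32$. Part (1) now follows from parts (2) and (3) of Lemma \ref{lem:y}.

Let $\|\phi\|\leq\frac14$. For $\zeta\in\D$, the point $2\zeta\phi$ lies in $\Sch$ by Theorem \ref{thm:known}(1). Hence $\log|y_\sigma(2\zeta\phi)|$ is a positive harmonic function of $\zeta$. Harnack's inequality at $\zeta=\frac12$ gives
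$$\log|y_\sigma(\phi)|\geq\frac13\log\big(2\sinh(\ell/2)\big)\geq\frac13\cdot\frac{2\ell}5\geq\frac R{15}.$$
This proves (2).

For (3), suppose that $\phi\in\partial B$ and $\Theta(\phi)>2R$. Since $\Sch$ is closed, $\phi\in\Sch$. Let $\tilde\phi$ be close to $\phi$. Then $\Theta(\tilde\phi)>2R$ by continuity. By Lemma \ref{lem:y}, every segment of length $\ell\in(0,R]$ satisfies
$$\frac{|y_\sigma(\tilde\phi)|}{\ell}\geq\frac{2\tanh(\ell/2)}{\ell}-e^{\sqrt2R}\,\|\tilde\phi-\phi\|.$$
The first term on the right has a positive lower bound on $(0,R]$. So if $\tilde\phi$ is close enough to $\phi$, then $y_\sigma(\tilde\phi)\neq0$ for all these segments.

Lemma \ref{lem:local} now applies to $\tilde\phi$ along every geodesic, and Lemma \ref{lem:y}(1) gives $\tilde\phi\in\Sch$. Thus $\phi$ is an interior point of $\Sch$ that lies in the closure of $B$. By Theorem \ref{thm:known}(2), $\phi\in B$. This is impossible, since $B$ is open and $\phi\in\partial B$.
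\end{proof}

\subsection{Proof of Theorem \ref{thm:green}}

Let $R\geq400$, so that $\varepsilon=45R^{-1}\log(3R)<1$. Set
$$U=\{\phi\in Q : \|\phi\|<2,\ \Theta(\phi)>1\},\qquad w=-\frac{45}R\log\Theta .$$
By Proposition \ref{prop:barrier}(1) and Theorem \ref{thm:known}(1), $U$ contains the $\frac12e^{-2R}$-neighborhood of $\Sch$. The function $\max(w,\|\phi\|-2)$ is negative and plurisubharmonic on $U$, and it tends to $0$ at $\partial U$. Hence $U$ is pseudoconvex.

We compare $w$ with $G-\varepsilon$ in two places. On the sphere $\|\phi\|=\frac14$, which lies in $B$, inequality \eqref{eq:G} and Proposition \ref{prop:barrier}(2) give
$$G-\varepsilon\geq-\log6-1>-3\geq w.$$
By continuity, $G-\varepsilon>w$ near this sphere. On $\partial B$, Proposition \ref{prop:barrier}(3) gives
$$w\geq-\frac{45}R\log(2R)>-\varepsilon.$$
Since $G<0$, it follows that $w>G-\varepsilon$ at all points of $B$ near $\partial B$.

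Now define
$$v=\begin{cases}
G-\varepsilon&\text{on }\{\|\phi\|\leq\frac14\},\\
\max(G-\varepsilon,\,w)&\text{on }B\cap\{\|\phi\|>\frac14\},\\
w&\text{on }U\setminus B.
\end{cases}$$
By the two comparisons, $v=G-\varepsilon$ near the sphere and $v=w$ near $\partial B$. Together with Theorem \ref{thm:known}(3), this shows that $v$ is plurisubharmonic on $U$. It is negative, it is at least $G-\varepsilon$ on $B$, and it equals $G-\varepsilon$ near the origin. This proves Theorem \ref{thm:green}. \qed

\end{document}
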